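\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\davg}{\delta^{\mathrm{avg}}}

\begin{document}

\title{Averaged Dehn Functions of Baumslag--Solitar Groups\\ and Abelian-by-Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{averaged Dehn function} of a group presentation is the expected area of a random loop of length $n$. Young predicted that it is subexponential for the solvable Baumslag--Solitar groups $\langle a,t\mid tat^{-1}=a^m\rangle$. Our first result settles this question: the function is $\exp(\Theta(n^{1/3}))$ for $2\le m\le 14$, and it is exponential for $m\ge 15$. This rests on our second result, a dichotomy for all ascending HNN extensions of $\Z^k$ that are not virtually nilpotent, a class that includes the hyperbolic torus bundle groups. For every generating set of such a group, the averaged Dehn function has one of these two growth types. Our third result is that each of these groups exhibits both types. The proofs compare the area of a loop with its \emph{reach}, the length of the longest interval of heights that it crosses four times.
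\end{abstract}

\section{Introduction}

A word in the generators of a finitely presented group is a \emph{loop} if it represents the identity. Its \emph{area} is the least number of relators needed to reduce it to the empty word. One can picture the loop as a closed curve in the Cayley complex, and its area as the least number of cells that a contraction of the curve sweeps over. The \emph{Dehn function} records the largest area of a loop of length at most $n$. Gromov \cite[5.A$'_6$]{Gro} proposed to record the mean area instead, and suggested that the resulting \emph{averaged Dehn function} $\davg(n)$ should often be much smaller. We use Young's convention \cite{You} and average over all loops of length $n$ whose letters are generators, their inverses, or the identity.

The basic example of a group with loops of very large area is the Baumslag--Solitar group
\[
\BS(1,m)=\langle a,t\mid tat^{-1}=a^m\rangle ,\qquad m\ge 2 .
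\]
Think of $t$ as a step up and of $a$ as a horizontal step. The commutator $[t^rat^{-r},a]$ climbs to height $r$, descends, climbs again on another sheet of the Cayley complex, and descends once more. Its length is $4r+4$, but its area is of order $m^r$. Loops of this shape are exponentially large and also exponentially rare. We determine which of the two effects prevails.

\subsection{Related work}

\paragraph{Averaged Dehn Functions.}
Kukina and Roman'kov \cite{KR} showed that $\davg$ is subquadratic for free abelian groups, and Bogopolski and Ventura \cite{BV} improved their bound to $O(n\log^2n)$. Roman'kov \cite{Rom} confirmed Gromov's suggestion for free nilpotent groups. Young \cite{You} proved that a nilpotent group with Dehn function $O(n^\alpha)$ has $\davg(n)=O(n^{\alpha/2})$ if $\alpha>2$ and $\davg(n)=O(n\log n)$ if $\alpha=2$. Schapira and Young \cite{SY} obtained lower bounds from the winding numbers of planar walks. In the conclusion of \cite{You}, Young singled out the groups $\BS(1,m)$ and predicted that their averaged Dehn functions are subexponential, because their random walks escape at a sublinear rate. We know of no earlier determination of $\davg$ for these groups.

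\paragraph{Abelian-by-Cyclic Groups.}
By a theorem of Bieri and Strebel \cite{BiS}, a finitely presented extension of a torsion-free abelian group by $\Z$ is an ascending HNN extension of some $\Z^k$. The groups $\BS(1,m)$ have exponential Dehn function \cite{ECH,Ger}, and so do the groups $\Z^k\rtimes\Z$ that are not virtually nilpotent \cite{BG}. Lower bounds of this kind are often proved by integrating a bounded cocycle \cite{CT,Ger}, and we use that technique too. Random walks on these groups return with probability $\exp(-\Theta(n^{1/3}))$; see Alexopoulos \cite{Ale} and Pittet and Saloff-Coste \cite{PS}. We also use the classical encoding of a walk on $\Z$ by its edge crossings \cite{Har,KKS}.

\subsection{New Results}

Our first result (Theorem~\ref{thm:BS} in Section~\ref{sec:traps}) decides Young's prediction for every $m$. For the presentation of $\BS(1,m)$ above,
\[
\davg(n)=
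\begin{cases}
\exp(\Theta(n^{1/3})) & \text{if } 2\le m\le 14,\\
\exp(\Theta(n)) & \text{if } m\ge 15 .
\end{cases}
\]
For $m\ge15$ the mean is dominated by rare loops, since a typical loop has area $\exp(O(n^{1/3}))$ for every $m$ (Corollary~\ref{cor:typical}).

Our second result (Theorem~\ref{thm:dichotomy} in Section~\ref{sec:dichotomy}) is that no third behavior is possible. It covers every ascending HNN extension of $\Z^k$ that is not virtually nilpotent, with an arbitrary finite generating set. For Baumslag--Solitar groups and hyperbolic torus bundle groups, it also identifies $\davg(n)$ in the subexponential case as the reciprocal of the return probability, up to a polynomial factor. Our third result (Theorem~\ref{thm:both}) is that every group in this class has generating sets of both kinds. The threshold above is therefore a property of the standard presentation.

All three results come from replacing area by a simpler quantity, the \emph{reach} $R(w)$ of a loop $w$. In $\BS(1,m)$ the area of $w$ is at most $m^{R(w)}$ times a polynomial, and four short insertions make it about that large (Section~\ref{sec:area}). Two loops can be \emph{spliced} so that their reaches add, which gives the dichotomy. Deciding between its two cases becomes a problem about a simple random walk among traps.

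\section{Preliminaries}

\subsection{Groups and Heights}

Let $M$ be a $k\times k$ integer matrix with $\det M\ne0$, and let $e_1,\dots,e_k$ be the standard basis of $\Z^k$. Writing $a^v=a_1^{v_1}\cdots a_k^{v_k}$, we define
\[
G_M=\langle a_1,\dots,a_k,t\mid [a_i,a_j]=1,\ ta_it^{-1}=a^{Me_i}\rangle
\]
and call this the \emph{standard presentation}. The elements of $G_M$ are the pairs $(x,h)$ with $h\in\Z$ and $x\in N=\bigcup_{j\ge0}M^{-j}\Z^k$, with product
\[
(x,h)(x',h')=(x+M^hx',\,h+h').
\]
Here $a_i=(e_i,0)$ and $t=(0,1)$. We call $x$ the \emph{position} and $h$ the \emph{height}.

Let $\rho$ be the spectral radius of $M$. We always assume $\rho>1$, which excludes exactly the virtually nilpotent groups. If $|\det M|=1$, then $G_M\cong G_{M^{-1}}$, so we may and do assume that $\rho$ is at most the spectral radius of $M^{-1}$. The case $k=1$ gives the Baumslag--Solitar groups, with $\rho=|m|$. The case $k=2$, $|\det M|=1$ gives the \emph{hyperbolic torus bundle groups}.

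\subsection{Random Loops}

Let $\mu$ be a symmetric probability measure on $G_M$ whose support $S$ is finite, generates $G_M$, and contains the identity $1$. The \emph{standard measure} is uniform on $\{1,a_i^{\pm1},t^{\pm1}\}$. For a word $w=s_1\cdots s_n$ in $S$, put $\mu(w)=\prod_i\mu(s_i)$. We measure area in any fixed finite presentation on the generators $S$. With all sums running over the loops of length $n$, define
\[
p_n=\sum_w\mu(w),\qquad A_n=\sum_w\mu(w)\Area(w),\qquad \davg(n)=A_n/p_n .
\]
Throughout, $n\ge2$. The positive constants $c$ and $C$ may depend on $M$, $\mu$ and the presentation, and may change from line to line.

Choose a word $\hat s$ in the standard generators for each $s\in S$, compatibly with inverses and with $\hat1$ empty. This turns a word $w$ into a word $\hat w$. If $\Area_0$ denotes area in the standard presentation, the usual change of generators gives
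\begin{equation}\label{eq:change}
\Area_0(\hat w)\le C\Area(w),\qquad \Area(w)\le C(\Area_0(\hat w)+n)
\end{equation}
for loops of length $n$. The next lemma is known \cite{PS}, and we recall its short proof.

\begin{lemma}[Return Probabilities]\label{lem:return}
We have $p_n\ge\exp(-Cn^{1/3})$, and $p_{n'}\le Cp_n$ whenever $n'\ge n$.
\end{lemma}

\begin{proof}
Put $r=\lceil j^{1/3}\rceil$. The height is a symmetric walk with bounded steps, so it stays in $[-r,r]$ for $j$ steps with probability at least $\exp(-Cj/r^2)$. On this event the final position has norm at most $jC^r$ and lies in $(\det M)^{-r-r_0}\Z^k$, for a fixed integer $r_0$. There are thus at most $j^kC^r$ possible endpoints. By Cauchy--Schwarz, $p_{2j}=\sum_g\mu^{*j}(g)^2\ge\exp(-Cj^{1/3})$. Also $p_{2j+1}\ge\mu(1)p_{2j}$. Finally, the $p_n$ are the moments of a measure on $[-1,1]$, so $p_{n'}\le p_{2\lfloor n/2\rfloor}\le p_n/\mu(1)$.
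\end{proof}

\subsection{Reach}

Let $w$ be a loop of length $n$, and let $h_i$ be the height after $i$ letters, extended periodically to all $i\in\Z$. The \emph{reach} of $w$ is
\[
R(w)=\max_{i_1\le i_2\le i_3\le i_4\le i_1+n}\bigl(\min(h_{i_2},h_{i_4})-\max(h_{i_1},h_{i_3})\bigr).
\]
It is a non-negative integer, it is invariant under cyclic shifts, and $R(\hat w)\le R(w)+C$. Our substitute for $A_n$ is
\[
Z_n=\sum_w\mu(w)\,\rho^{R(w)} .
\]
Appending the letter $1$ shows that $Z_{n+1}\ge\mu(1)Z_n$. We call this \emph{padding}.

Let $D$ be the largest height of an element of $S$. Fix an integer $L\ge1$ such that each of the elements $t^d$ with $|d|\le2D$, and $(\pm M^je_i,0)$ with $|j|\le D$, is represented by a word of length exactly $L$ in $S$. Fix one such word for each of them, and call these words \emph{connectors}.

\begin{lemma}[Four Strands]\label{lem:strands}
Every loop $w$ of reach $r$ has a cyclic shift $w_1w_2w_3w_4$ with the following properties, when it is started at a suitable height. The words $w_1,w_3$ start at heights in $(-D,0]$, the words $w_2,w_4$ start at heights in $[r,r+D)$, and $w_2w_3$ stays below height $r+D$.
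\end{lemma}

\begin{proof}
If $r=0$, take $w_4=w$. Otherwise take times that attain the reach, and translate the heights so that $\max(h_{i_1},h_{i_3})=0$. Replace $i_2$ and $i_4$ by the last time before $i_3$ and the first time after $i_3$ at which the height is at least $r$. Then replace $i_3$ and $i_1+n$ by the first times after $i_2$ and $i_4$, respectively, at which the height is at most $0$. Cut $w$ at these four times.
\end{proof}

\section{Area and Reach}\label{sec:area}

In this section we bound the area of a loop by its reach (Theorem~\ref{thm:upper}), and show that a slight modification of the loop nearly attains the bound (Theorem~\ref{thm:insert}).

\subsection{Filling by Sorting}

We work in the standard presentation. The \emph{cost} of converting one word into another is the number of relators used.

\begin{lemma}[Commutators]\label{lem:comm}
For $r\ge0$ we have $\Area_0([t^ra_it^{-r},a_j])\le C(r+1)^k\rho^r$.
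\end{lemma}

\begin{proof}
For $v\in\Z^k$, choose a staircase word $\langle v\rangle$ in the letters $a_i^{\pm1}$ that has length $|v|_1$, represents $v$, and whose prefix of each length $l$ ends within distance $C$ of $lv/|v|_1$.

We can convert $t\langle v\rangle t^{-1}$ into $\langle Mv\rangle$ at cost $C|v|_1$. Indeed, conjugating letter by letter gives a lattice path from $0$ to $Mv$. Both this path and $\langle Mv\rangle$ split into $|v|_1$ pieces of bounded length, the $l$-th of which ends within distance $C$ of $lMv/|v|_1$. Joining corresponding ends leaves $|v|_1$ loops of bounded length to fill.

Hence $t^ra_it^{-r}$ converts into $\langle M^re_i\rangle$ at cost $C\sum_{l<r}\|M^l\|$. Moving $a_j$ across this word costs at most $C\|M^r\|$. The lemma follows from $\|M^l\|\le C(l+1)^{k-1}\rho^l$.
\end{proof}

\begin{theorem}[Reach Bounds Area]\label{thm:upper}
Every loop $w$ of length $n$ has $\Area(w)\le n^C\rho^{R(w)}$.
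\end{theorem}

\begin{proof}
By \eqref{eq:change} we may assume that $w$ is a word in the standard generators. Shift it to start at a lowest point, of height $0$, and cut it at a highest point, of height $H\le n$. Replace each letter $a_i^{\pm1}$ that occurs at height $h$ by the factor $t^ha_i^{\pm1}t^{-h}$. Then $w$ is freely equal to $P_+P_-$, where $P_+$ and $P_-$ are the products of the factors before and after the cut.

Suppose that in $P_+$ a factor of height $h$ precedes one of height $h'<h$. Then $w$ visits the heights $0,h,h',H$ in this order, so $h-h'\le R(w)$. Likewise, if in $P_-$ a factor of height $h$ precedes one of height $h'>h$, then $w$ visits $0,H,h,h'$, so $h'-h\le R(w)$. We sort $P_+$ by increasing height and $P_-$ by decreasing height, swapping only adjacent factors that are out of order. This takes at most $n^2$ swaps, and by Lemma~\ref{lem:comm} each costs at most $Cn^k\rho^{R(w)}$.

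The sorted word is freely equal to $W_0$, where $W_{H+1}$ is empty and
\[
W_h=u_h\,t\,W_{h+1}\,t^{-1}u_h' .
\]
Here $u_h,u'_h$ are words in the letters $a_i^{\pm1}$, of total length at most $n$. Let $v_h,b_h\in\Z^k$ be the values of $W_h$ and $u_hu_h'$. Then $v_h=Mv_{h+1}+b_h$ and $v_0=v_{H+1}=0$, so
\[
v_h=\sum_{j\ge h}M^{j-h}b_j=-\sum_{j<h}M^{j-h}b_j .
\]
Use the first expression on the generalized eigenspaces for eigenvalues of modulus at most $1$, and the second on the others. This gives $|v_h|\le Cn^k$. Therefore $u_ht\langle v_{h+1}\rangle t^{-1}u_h'$ converts into $\langle v_h\rangle$ at polynomial cost. Doing so for $h=H,\dots,0$ contracts $W_0$.
\end{proof}

\subsection{Forcing Area by Insertion}

A loop of large reach may have area zero, for instance if it only uses $t^{\pm1}$. We show that this can always be repaired. Fix an eigenvalue $\lambda$ of $M$ with $|\lambda|=\rho$, and a linear functional $\xi\ne0$ on $\mathbb C^k$ with $\xi(Mx)=\lambda\xi(x)$.

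\begin{lemma}[A Contracting Character]\label{lem:char}
There is a homomorphism $\chi$ from $N$ to the unit circle that is non-trivial on $\Z^k$ and satisfies $|\chi(M^he_i)-1|\le C\rho^{-h}$ for all $i$ and all $h\in\Z$.
\end{lemma}

\begin{proof}
The inequality is automatic for $h\le0$. If $|\det M|>1$, take a non-trivial character of $\Z^k$ that is trivial on $M\Z^k$, and extend it to $N$. If $|\det M|=1$, our normalization provides an eigenvalue $\lambda'$ with $|\lambda'|\le1/\rho$. Take a functional $\eta\ne0$ with $\eta(Mx)=\lambda'\eta(x)$, and scale it so that $\chi(x)=\exp(\mathrm i\operatorname{Re}\eta(x))$ is non-trivial on $\Z^k$.
\end{proof}

To an oriented edge of the standard Cayley graph from position $x$ to position $x'$, assign the number
\[
\tfrac12\bigl(\chi(x)+\chi(x')\bigr)\,\xi(x'-x).
\]
This changes sign when the edge is reversed. Let $I(\gamma)$ be the sum of these numbers along a path $\gamma$. Translating all positions of $\gamma$ by $y$ multiplies $I(\gamma)$ by $\chi(y)$.

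Consider a path $\gamma$ of bounded length that starts at $(x,h)$ and ends at position $x'$. Along it, $\chi$ stays within $C\rho^{-h}$ of $\chi(x)$, and the increments of $\xi$ are at most $C\rho^h$. Hence
\begin{equation}\label{eq:short}
I(\gamma)=\chi(x)\,\xi(x'-x)+O(1),
\end{equation}
uniformly in $(x,h)$. In particular $I$ is bounded on all relator loops. With \eqref{eq:change} it follows that
\begin{equation}\label{eq:stokes}
|I(\hat w)|\le C\Area(w)
\end{equation}
for every loop $w$ and every starting vertex.

\begin{theorem}[Insertion Forces Area]\label{thm:insert}
Let $w$ be a loop of length $n$. One can insert four connectors into a cyclic shift of $w$ to obtain a loop $w'$ with $\Area(w')\ge c\rho^{R(w)}-Cn$.
\end{theorem}

\begin{proof}
Put $r=R(w)$, and take $w_1w_2w_3w_4$ and its starting height from Lemma~\ref{lem:strands}. Choose basis vectors with $\xi(e_p)\ne0$ and $\chi(e_q)\ne1$, and set $y=M^re_p$ and $z=e_q$. At height $h$, right multiplication by $(M^{-h}v,0)$ adds $v$ to the position. Write $[v]$ for a connector with this effect. By the bounds on the heights, the connectors needed in
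\[
w^{\varepsilon,\varepsilon'}=w_1\,[\varepsilon y]\,w_2\,[\varepsilon'z]\,w_3\,[-\varepsilon y]\,w_4\,[-\varepsilon'z],
\qquad \varepsilon,\varepsilon'\in\{0,1\},
\]
all exist. These four words are loops. Let $I^{\varepsilon,\varepsilon'}$ be the corresponding values of $I$.

Let $x$ and $x'$ be the positions at the ends of $w_1$ and $w_3$ before the insertions. Changing $\varepsilon$ from $0$ to $1$ does not move $w_1$ or $w_4$. It multiplies the contributions of $w_2$ and $w_3$, which are $O(n\rho^r)$, by $\chi(y)=1+O(\rho^{-r})$. Applying \eqref{eq:short} to the connectors, we get
\[
I^{1,\varepsilon'}-I^{0,\varepsilon'}=\xi(y)\bigl(\chi(x)-\chi(x'+\varepsilon'z)\bigr)+O(n).
\]
The main terms for $\varepsilon'=0$ and $\varepsilon'=1$ differ by a number of modulus $\rho^r|\xi(e_p)|\,|1-\chi(z)|$. So $|I^{\varepsilon,\varepsilon'}|\ge c\rho^r-Cn$ for one of the four loops, and \eqref{eq:stokes} finishes the proof.
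\end{proof}

\begin{corollary}[Area Versus Reach]\label{cor:AZ}
We have $A_n\le n^CZ_n$ and $Z_n\le Cn^4A_{n+4L}+Cnp_n$.
\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:upper}. In Theorem~\ref{thm:insert} we have $\mu(w')\ge c\mu(w)$, and $w$ is determined by $w'$, the shift, and the places of the first three connectors. Summing over $w$ gives the second.
\end{proof}

\section{Splicing and the Dichotomy}\label{sec:dichotomy}

We first give lower bounds for $Z_n$ that hold for every measure. We then show that $Z_n$ grows either at most quadratically or exponentially.

\subsection{Loops of Large Reach}

\begin{lemma}[Typical Reach]\label{lem:typical}
For large $n$ we have $Z_n\ge\exp(cn^{1/3})\,p_n$.
\end{lemma}

\begin{proof}
Consider three consecutive runs of $r^2$ random letters. By the central limit theorem, for large $r$ their height increments lie in $[3r,4r]$, $[-4r,-3r]$ and $[3r,4r]$, respectively, with probability at least some $c_0>0$. A loop containing such runs has reach at least $2r$. So the loops of reach at most $r$ have total measure at most $(1-c_0)^{\lfloor n/(3r^2)\rfloor}$. Take $r=\lfloor\varepsilon n^{1/3}\rfloor$ with $\varepsilon$ small. By Lemma~\ref{lem:return} this measure is at most $p_n/2$, and so $Z_n\ge\rho^rp_n/2$.
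\end{proof}

\begin{lemma}[Polynomial Lower Bound]\label{lem:poly}
For Baumslag--Solitar groups and hyperbolic torus bundle groups, $Z_n\ge n^{-C}$.
\end{lemma}

\begin{proof}
By padding we may take $n=4j$. Classify the words of length $j$ by their lowest, highest and final heights. Some class has measure at least $cj^{-3}$. Let its lowest and highest heights be $-r_1$ and $r_2$, and put $r=r_1+r_2$.

The words $u_1u_2^{-1}$ with $u_1,u_2$ in this class have total measure at least $cj^{-6}$. They stay at heights in $[-r_1,r_2]$ and end at height $0$. Their final positions $x$ take at most $Cj^2\rho^r$ values. Indeed, if $k=1$, then $|x|\le Cj\rho^{r_2}$ and $x\in\rho^{-r_1-r_0}\Z$ for a fixed integer $r_0$. For a torus bundle group, $M^{-s}x$ with $s=\lfloor(r_2-r_1)/2\rfloor$ is a point of $\Z^2$ of norm at most $Cj\rho^{r/2}$.

By Cauchy--Schwarz, the loops $u_1u_2^{-1}u_3u_4^{-1}$ with all $u_i$ in the class have measure at least $cj^{-14}\rho^{-r}$. Each of their four pieces visits both extreme heights, so they have reach $r$.
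\end{proof}

\subsection{Splicing}

\begin{lemma}[Splicing]\label{lem:splice}
There is a constant $c_1\in(0,1]$ such that
\[
Z_{n+n'+3L}\ge\frac{c_1}{nn'}\,Z_nZ_{n'}\qquad\text{for all } n,n'.
\]
\end{lemma}

\begin{proof}
Let $w,w'$ be loops of lengths $n,n'$, cut as in Lemma~\ref{lem:strands}. We attach the top of $w$ to the bottom of $w'$. Put
\[
u_1=w_2w_3,\quad u_2=w_4w_1,\quad v_1=w'_1w'_2,\quad v_2=w'_3w'_4 .
\]
Let $d$ and $d'$ be the height increments of $u_1$ and $v_1$, so that $|d|,|d'|\le D$. Using connectors for the powers of $t$, form the word
\[
W=u_1\,t^{-d}\,v_1\,t^{d-d'}\,u_2\,t^{d'}\,v_2 .
\]
Since $u_1u_2=v_1v_2=1$ in $G_M$, the word $W$ represents the commutator of $u_1t^{-d}$ and $v_1t^{-d'}$. Both lie in the abelian group $N$, so $W$ is a loop.

Start $W$ at height $0$. Then $u_1$ and $u_2$ each descend to height at most $-R(w)$, while $v_1$ and $v_2$ each climb to height at least $R(w')$. Thus $R(W)\ge R(w)+R(w')$. Moreover $\mu(W)\ge c_1\mu(w)\mu(w')$, and $W$ determines $w$ and $w'$ up to cyclic shifts.
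\end{proof}

We call $\mu$ \emph{subcritical} if $Z_n=O(n^2)$, and \emph{supercritical} if $Z_n\ge e^{cn}$ for all large $n$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Every measure $\mu$ is subcritical or supercritical.
\begin{enumerate}
\item If $\mu$ is supercritical, then $\davg(n)=\exp(\Theta(n))$.
\item If $\mu$ is subcritical, then $\davg(n)=\exp(\Theta(n^{1/3}))$. If in addition $G_M$ is a Baumslag--Solitar group or a hyperbolic torus bundle group, then $n^{-C}\le p_n\,\davg(n)\le n^C$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q_n=c_1Z_n/(9n^2)$. For $n\ge3L$, Lemma~\ref{lem:splice} gives $Q_{2n+3L}\ge Q_n^2$. If $Q_n\le1$ for all $n\ge3L$, then $\mu$ is subcritical.

Otherwise fix $n_0\ge3L$ with $Q_{n_0}>1$, and let $n_j=2^j(n_0+3L)-3L$. Then $Z_{n_j}\ge Q_{n_j}\ge Q_{n_0}^{2^j}$. Given a large $n$, put $q=\lfloor(n+3L)/(n_0+3L)\rfloor$. Splice the lengths $n_j$ that correspond to the binary digits of $q$, and then pad by a bounded number of letters. This takes $O(\log n)$ splices, so $Z_n\ge Q_{n_0}^{\,q}\,n^{-C\log n}$. Hence $\mu$ is supercritical.

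By Lemma~\ref{lem:typical}, the term $Cnp_n$ in Corollary~\ref{cor:AZ} is eventually at most $Z_n/2$. So for large $n$,
\[
cn^{-4}Z_{n-4L}\le A_n\le n^CZ_n .
\]
In the supercritical case this gives $\davg(n)\ge A_n\ge e^{cn}$, and Theorem~\ref{thm:upper} gives $\davg(n)\le n^C\rho^{Dn}$. In the subcritical case it gives $\davg(n)\le n^C/p_n\le\exp(Cn^{1/3})$. The bound $\davg(n)\ge\exp(cn^{1/3})$ follows from Lemmas~\ref{lem:typical} and~\ref{lem:return}, and the last claim follows from Lemma~\ref{lem:poly}.
\end{proof}

\section{Traps and Thresholds}\label{sec:traps}

By Theorem~\ref{thm:dichotomy}, it remains to decide whether $Z_n$ is polynomially bounded. We give a criterion for this and apply it twice (Theorems~\ref{thm:both} and~\ref{thm:BS}).

\subsection{Skeletons}

We call $\mu$ \emph{split} if it is supported on $\Z^k\cup\{t^{\pm1}\}$. A \emph{block} is a possibly empty run of letters from $\Z^k$, followed by one letter $t^{\pm1}$. For a split measure, an infinite random word is a sequence of independent blocks. The heights $H_0=0,H_1,\dots$ at which they start form a simple random walk, the \emph{skeleton}. The sums of the runs are independent of each other and of the skeleton. Summing a geometric series, we find that their characteristic function is
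\begin{equation}\label{eq:phi}
\varphi(\theta)=\Bigl(1+\frac{1}{2\mu(t)}\sum_{v\in\Z^k}\mu(v)(1-\cos v\cdot\theta)\Bigr)^{-1}\in(0,1].
\end{equation}

Fix the skeleton of the first $T$ blocks, with $H_T=0$. Let $V_h$ be the number of these blocks that start at height $h$, and let $Y_h$ be the sum of their runs. The $Y_h$ are independent, with characteristic functions $\varphi^{V_h}$. The $T$ blocks form a loop exactly when $\sum_hM^hY_h=0$. We call the probability of this event the \emph{closing probability} of the skeleton.

\subsection{Walks Among Traps}

A \emph{trap of strength} $\kappa>0$ is a site of $\Z$ at which a simple random walk survives each visit with probability $(1+\kappa/2)^{-1}$, and is killed otherwise.

\begin{lemma}[Crossing Traps]\label{lem:cross}
Place traps of strengths $\kappa_{(1)},\dots,\kappa_{(l)}$ at sites $0<h_1<\dots<h_l<r$, where $l\ge1$. Put $z_1=1/\kappa_{(1)}$, and for $i\ge2$ put
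\[
y_i=z_{i-1}+h_i-h_{i-1},\qquad z_i=\frac{y_i}{1+\kappa_{(i)}y_i}.
\]
The walk started at $0$ reaches $r$ alive with probability at most $\kappa_{(1)}^{-1}\prod_{i=2}^l(1+\kappa_{(i)}y_i)^{-1}$.
\end{lemma}

\begin{proof}
For $h\le r$, let $u(h)$ be the probability of reaching $r$ alive from $h$. By recurrence, $u$ is constant for $h\le h_1$. It is linear between traps, and at $h_i$ its slope increases by $\kappa_{(i)}u(h_i)$. Let $\sigma_i=u(h_i+1)-u(h_i)$. Then $\sigma_1=\kappa_{(1)}u(0)$, and by induction
\[
u(h_i)=y_i\sigma_{i-1}=z_i\sigma_i,\qquad \sigma_i=(1+\kappa_{(i)}y_i)\,\sigma_{i-1}\qquad(i\ge2).
\]
The claim follows from $\sigma_l\le1$.
\end{proof}

\begin{lemma}[Subcriticality Criterion]\label{lem:criterion}
Let $\mu$ be split, let $\kappa_1,\dots,\kappa_J>0$, and let $z_*\ge\max_j1/\kappa_j$. Then $\mu$ is subcritical if the following two conditions hold.
\begin{enumerate}
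\item[(a)] For every $r\ge1$, every skeleton has closing probability at most
\[
\rho^{1-r}\prod_{h=1}^{r-1}\Bigl(1+\sum_{j=1}^J(1+\kappa_j/2)^{-V_h}\Bigr).
\]
\item[(b)] There is a function $F$ on $[0,z_*]$, bounded between two positive constants, such that for all $z\in[0,z_*]$,
\[
\sum_{j=1}^J\sum_{g=1}^\infty\frac{1}{(1+\kappa_j(z+g))^4}\,F\Bigl(\frac{z+g}{1+\kappa_j(z+g)}\Bigr)\le F(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a loop of length $n$ and reach $r\ge1$. By Lemma~\ref{lem:strands} with $D=1$, some cyclic shift of $w$ consists of $T\le n$ blocks whose skeleton starts at $0$ and visits $r,0,r,0$ in this order. There are at most $n$ choices for each of $r$, $T$ and the shift. By (a), it therefore suffices to bound
\begin{equation}\label{eq:expect}
\mathbb E\Bigl[\mathbf 1\{\text{the skeleton visits $r,0,r,0$ by time $T$}\}\prod_{h=1}^{r-1}\Bigl(1+\sum_j(1+\kappa_j/2)^{-V_h}\Bigr)\Bigr]
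\end{equation}
by a polynomial in $r$.

Expand the product. Each term places, at each of the sites $1,\dots,r-1$, either nothing or a trap of one of $J$ types. Its expectation is at most the probability of completing the four passages alive. By the strong Markov property this is $P_\uparrow^2P_\downarrow^2$, where $P_\uparrow$ and $P_\downarrow$ are the probabilities of surviving from $0$ to $r$ and from $r$ to $0$. By Cauchy--Schwarz and the reflection $h\mapsto r-h$, the quantity \eqref{eq:expect} is at most the sum of $P_\uparrow^4$ over all placements.

The empty placement contributes $1$. For the others, fix the number $l$ of traps and the site and type of the first one. Apply Lemma~\ref{lem:cross}, and multiply its fourth power by $F(z_l)/\inf F\ge1$. Now sum over the gap $h_i-h_{i-1}$ and the type of trap $i$, for $i=l,\dots,2$ in turn, using (b) each time. The result is at most $z_*^4\sup F/\inf F$. Hence \eqref{eq:expect} is $O(r^2)$.
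\end{proof}

\subsection{Both Cases Occur}

\begin{theorem}[Both Cases Occur]\label{thm:both}
Every group $G_M$ with $\rho>1$ has a finite generating set with $\davg(n)=\exp(\Theta(n))$, and another with $\davg(n)=\exp(\Theta(n^{1/3}))$.
\end{theorem}

\begin{proof}
First let $\mu$ be uniform on $\{1,a_i^{\pm1},t^{\pm1},t^{\pm K}\}$, with $K\ge2$. The loop $\bigl((t^K)^j(t^{-K})^j\bigr)^2$ has length $4j$ and reach $Kj$. So $\mu$ is supercritical once $\rho^K>(2k+5)^4$.

Now let $\mu$ be uniform on $\{t^{\pm1}\}\cup\{v\in\Z^k:|v|_\infty\le K\}$. We verify Lemma~\ref{lem:criterion} for large $K$. Let $U$ be the transpose of $M$. Using the real part of an eigenvector, choose $v\in\R^k$ and $c_2\in(0,1]$ such that $c_2\rho^h\le|U^hv|\le\rho^h$ for all $h\ge0$. Let $B$ be the ball of radius $c_2/(2\rho)$ about $0$ in the torus $\R^k/2\pi\Z^k$, and fix an integer $J>\rho+1$. For $E\subseteq\{1,\dots,r-1\}$, put
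\[
X_E=\{\theta: U^h\theta\in B\text{ for all } h\in\{1,\dots,r-1\}\setminus E\}.
\]
We claim that $X_E$ has normalized Haar measure at most $J^{|E|}\rho^{1-r}$.

Fix $\theta$, and consider the $s\in[0,1/\rho]$ with $\theta+sv\in X_E$. Give each such $s$ the code $(\lfloor\rho^{h+1}s\rfloor\bmod J)_{h\in E}$. We show by induction that $\rho^h|s-s'|\le1/\rho$ for $0\le h<r$ whenever $s$ and $s'$ have the same code. This holds for $h=0$, and the statement for $h-1$ gives $\rho^h|s-s'|\le1$.

If $h\in E$, the integer parts of $\rho^{h+1}s$ and $\rho^{h+1}s'$ are congruent modulo $J$ and differ by less than $J$. So they are equal, which gives the statement for $h$. If $h\notin E$, the vector $(s-s')U^hv$ has norm at most $1$ and lies within $c_2/\rho$ of $2\pi\Z^k$. Its norm is then at most $c_2/\rho$, which again gives the statement. Thus each code occupies at most a fraction $\rho^{1-r}$ of $[0,1/\rho]$. Averaging over $\theta$ proves the claim.

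By \eqref{eq:phi}, $\varphi\le(1+\kappa/2)^{-1}$ outside $B$, where
\[
\kappa=\inf_{\theta\notin B}\ \sum_{|x|_\infty\le K}(1-\cos x\cdot\theta)=(2K+1)^k-O(K^{k-1}).
\]
Condition on the $Y_h$ with $h\notin\{1,\dots,r-1\}$. By Fourier inversion, the closing probability is at most the mean of $\prod_{h=1}^{r-1}\varphi(U^h\theta)^{V_h}$ over the torus. By the claim, this mean is at most
\[
\sum_EJ^{|E|}\rho^{1-r}\prod_{h\in E}(1+\kappa/2)^{-V_h}.
\]
This is condition (a) with $\kappa_1=\dots=\kappa_J=\kappa$. Condition (b) holds with $F=1$ once $J\kappa^{-4}\sum_gg^{-4}\le1$, and hence for large $K$.
\end{proof}

\subsection{The Standard Presentation of $\BS(1,m)$}

From now on $\mu$ is the standard measure on $\BS(1,m)$. Then $\rho=m$ and $\varphi(\theta)=(2-\cos\theta)^{-1}$.

\begin{lemma}[Small $m$]\label{lem:small}
If $2\le m\le14$, then $\mu$ is subcritical.
\end{lemma}

\begin{proof}
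Reveal the $Y_h$ in order of increasing height. The equation $\sum_hm^hY_h=0$ confines each $Y_h$ to at most one residue class modulo $m$, determined by the earlier ones. By Fourier inversion on $\Z/m\Z$, for every $m\ge2$ the closing probability is at most
\begin{equation}\label{eq:digits}
\prod_{h=1}^{r-1}\frac1m\sum_{-m/2<l\le m/2}\varphi(2\pi l/m)^{V_h}.
\end{equation}
For $m\le14$ and $|l|\le m/2$ we have $\varphi(2\pi l/m)\le\varphi(\pi l/7)=(1+\kappa/2)^{-1}$, where $\kappa=2-2\cos(\pi l/7)$. Rounding these strengths down, we obtain condition (a) of Lemma~\ref{lem:criterion} with thirteen strengths: $0.198$, $0.75$, $1.55$ and $2.44$ twice each, and $3.24$ five times.

For condition (b), take $z_*=5.06$ and
\[
F(z)=
\begin{cases}
1.2\,(z+4.2)^{-4} & \text{if } z<0.57,\\
(z+4.2)^{-4} & \text{if } z\ge0.57.
\end{cases}
\]
If $\kappa_j\le0.75$ and $y\ge1$, then $y/(1+\kappa_jy)\ge4/7>0.57$. Accordingly, put $\omega_j=1$ when $\kappa_j\le0.75$ and $\omega_j=1.2$ otherwise, and put $b_j=1+4.2\kappa_j$. The term of (b) with indices $j,g$ is then at most $\omega_j(b_j(z+g)+4.2)^{-4}$. This is convex in $g$, so its sum over $g\ge1$ is at most its integral over $[\frac12,\infty)$. Hence the left side of (b) is at most $(z+4.2)^{-4}\Phi(z)$, where
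\[
\Phi(z)=\sum_{j=1}^{13}\frac{\omega_j\,(z+4.2)^4}{3b_j\bigl(b_j(z+\frac12)+4.2\bigr)^3}.
\]
The function $\Phi$ is convex, because $u^4/v^3$ is convex for $u,v>0$. The table gives upper bounds for the total contribution of each strength to $\Phi(z)$.
\[
\begin{array}{c|ccccc|c}
z & 0.198 & 0.75 & 1.55 & 2.44 & 3.24 & \text{sum}\\ \hline
0    & 0.847 & 0.203 & 0.066 & 0.024 & 0.028 & 1.168\\
0.57 & 0.807 & 0.130 & 0.031 & 0.009 & 0.010 & 0.987\\
5.06 & 0.900 & 0.059 & 0.009 & 0.002 & 0.002 & 0.972
\end{array}
\]
So $\Phi\le1.2$ on $[0,0.57]$ and $\Phi\le1$ on $[0.57,5.06]$, which proves (b).
\end{proof}

For the opposite direction we construct many loops of large reach. For $b>1$ put
\[
J_{V,d}(b)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos(d\theta)}{(b-\cos\theta)^V}\,\mathrm d\theta ,\qquad P_V(d)=J_{V,d}(2).
\]
Thus $Y_h$ takes the value $d$ with probability $P_{V_h}(d)$. The two facts that we need about these integrals are computations, which we carry out in Appendix~\ref{app}.

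\begin{lemma}[Neighboring Values]\label{lem:neighbor}
For $V\ge4$ and $d\in\Z$ we have $P_V(d-1)+P_V(d+1)\ge\frac32P_V(d)$.
\end{lemma}

Define a matrix indexed by the integers $j,j'\ge0$ by
\[
\mathcal K(j,j')=\binom{j+j'+3}{j'}\,2^{-V}\,m\,\bigl(P_V(0)+\tfrac32P_V(m)\bigr),\qquad V=j+j'+4 .
\]

\begin{lemma}[An Eigenvalue Above One]\label{lem:eigen}
If $m\ge15$, then for some $j_*$ the restriction $\mathcal K_*$ of $\mathcal K$ to the indices $0,\dots,j_*$ has spectral radius $\Lambda>1$.
\end{lemma}

\begin{lemma}[Large $m$]\label{lem:large}
If $m\ge15$, then $\mu$ is supercritical.
\end{lemma}

\begin{proof}
A \emph{passage} is a nearest-neighbor path from $0$ to $r+1$ whose other vertices lie in $\{1,\dots,r\}$. Suppose that it steps from $h+1$ down to $h$ exactly $d_h$ times, so that $d_0=d_r=0$. It then leaves the site $h$ downward $d_{h-1}$ times and upward $d_h+1$ times, and the last exit is upward. The orders of the exits at the sites determine the passage, and all such orders occur. So there are $\prod_{h=1}^r\binom{d_{h-1}+d_h}{d_h}$ passages with these counts.

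Form a skeleton from four passages, reversing the second and the fourth. The skeleton determines the passages, and its reach is $r+1$. Let $j_h$ be the sum of the four counts $d_h$. Then $j_0=j_r=0$, $V_0=V_{r+1}=2$, and $V_h=j_{h-1}+j_h+4$ for $1\le h\le r$. The number of skeletons with a given sequence $(j_h)$ is
\begin{equation}\label{eq:count}
\prod_{h=1}^r\binom{j_{h-1}+j_h+3}{j_h}.
\end{equation}
To see this, sum over the ways of splitting $j_h$ among the passages, for $h=r,\dots,1$ in turn. Each sum is the coefficient of $x^{j_h}$ in $(1-x)^{-j_{h-1}-4}$, however $j_{h-1}$ is split. Each of these skeletons has probability $2^{-4}\prod_{h=1}^r2^{-V_h}$.

To bound the closing probability we allow carries. The word is a loop if there are $q_1,\dots,q_r\in\{-1,0,1\}$ such that, with $q_0=0$,
\[
Y_0=0,\qquad Y_h=mq_h-q_{h-1}\quad(1\le h\le r),\qquad Y_{r+1}=-q_r .
\]
Different sequences of carries give disjoint events. Put $\psi(0)=1$ and $\psi(\pm1)=\frac34$. Lemma~\ref{lem:neighbor} with $d=0$ and $d=m$ shows that, for $V\ge4$ and $q\in\{-1,0,1\}$,
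\[
\sum_{q'\in\{-1,0,1\}}P_V(mq'-q)\,\psi(q')\ge\psi(q)\bigl(P_V(0)+\tfrac32P_V(m)\bigr).
\]
Summing over $q_r,\dots,q_1$ in turn, we find that the closing probability is at least $c\prod_{h=1}^r\bigl(P_{V_h}(0)+\frac32P_{V_h}(m)\bigr)$.

Now keep only the sequences with all $j_h\le j_*$. By \eqref{eq:count}, the resulting loops have total measure at least $cm^{-r}(\mathcal K_*)^r(0,0)$. The entries of $\mathcal K_*$ are positive, so by Perron--Frobenius this is at least $cm^{-r}\Lambda^r$. These loops have at most $Cr$ blocks, so those of length greater than $r^2$ have total measure at most $Ce^{-cr^2}$. Therefore
\[
\sum_{n\le r^2}Z_n\ge c\Lambda^r-Cm^re^{-cr^2},
\]
and $\mu$ cannot be subcritical.
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large}, together with Theorem~\ref{thm:dichotomy}, prove our main result.

\begin{theorem}[The Threshold]\label{thm:BS}
The averaged Dehn function of $\langle a,t\mid tat^{-1}=a^m\rangle$ is $\exp(\Theta(n^{1/3}))$ if $2\le m\le14$, and $\exp(\Theta(n))$ if $m\ge15$.
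\end{theorem}

The estimate \eqref{eq:digits} also shows that loops of exponential area are always exceptional.

\begin{corollary}[Typical Loops]\label{cor:typical}
For every $m\ge2$, a random loop of length $n$ in this presentation has area at most $\exp(Cn^{1/3})$ with probability tending to $1$.
\end{corollary}

\begin{proof}
When $V_h\ge1$, the corresponding factor of \eqref{eq:digits} is at most a constant $\beta<1$ that depends only on $m$. Shifting as in the proof of Lemma~\ref{lem:criterion}, we see that the loops of length $n$ and reach $r\ge1$ have measure at most $n^2\beta^{r-1}$. By Lemma~\ref{lem:return}, those of reach greater than $C'n^{1/3}$ have measure $o(p_n)$ if $C'$ is large. Theorem~\ref{thm:upper} bounds the area of the others.
\end{proof}

\section{Discussion}

We showed that, in an ascending HNN extension of $\Z^k$, the mean area of a loop is governed by the longest interval of heights that the loop crosses four times. This gave a dichotomy for every generating set, and the exact range of $m$ in which Young's prediction holds for the standard presentation. Several questions remain. Does every polycyclic group have a generating set with $\davg(n)\le\exp(Cn^{1/3})$? Does the dichotomy hold for all polycyclic groups with exponential Dehn function? Our splicing argument needs both an abelian kernel and a single height function. Finally, is there an algorithm that decides, given $M$ and a generating set, which of the two cases occurs?

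\appendix

\section{Integrals and Test Vectors}\label{app}

Let $d\ge0$ be an integer, and put $\tau=\sqrt{b^2-1}$ and $x=d\tau$. The Poisson kernel gives $J_{1,d}(b)=(b-\tau)^d/\tau$, and differentiating in $b$ gives $J_{V+1,d}=-J_{V,d}'/V$. Hence
\begin{align}
J_{3,d}(b)&=\frac{(b-\tau)^d}{2\tau^5}\bigl(x^2+3bx+2b^2+1\bigr),\notag\\
J_{4,d}(b)&=\frac{(b-\tau)^d}{6\tau^7}\bigl(x^3+6bx^2+(11b^2+4)x+6b^3+9b\bigr).\label{eq:J4}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:neighbor}]
The distribution $P_V$ is the convolution of $P_4$ with a probability measure, so it suffices to take $V=4$. By symmetry we may take $d\ge0$. Setting $b=2$ and comparing coefficients, we get
\[
\frac{P_3(d)}{P_4(d)}=\frac{9x^2+54x+81}{x^3+12x^2+48x+66}\le\frac54 .
\]
The identity $(2-\cos\theta)\varphi^4=\varphi^3$ now gives
\[
P_4(d-1)+P_4(d+1)=4P_4(d)-2P_3(d)\ge\tfrac32P_4(d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
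The matrix $\mathcal K$ is symmetric for the inner product $\langle f,g\rangle=\sum_j\binom{j+3}{3}f(j)g(j)$, because
\[
\binom{j+3}{3}\binom{j+j'+3}{j'}=\binom{j+j'+3}{3}\binom{j+j'}{j}.
\]
It suffices to find $f\ge0$ with $\langle f,\mathcal Kf\rangle>\langle f,f\rangle$. By monotone convergence the same inequality then holds for a finite truncation of $f$.

For $0<s<1$ let $f_s(j)=s^j$. Then $\langle f_s,f_{s'}\rangle=(1-ss')^{-4}$. To compute $\langle f_s,\mathcal Kf_{s'}\rangle$, group the terms by $l=j+j'$ and use
\[
\sum_{l\ge0}\binom{l+3}{3}\sigma^l\varphi(\theta)^{l+4}=(2-\sigma-\cos\theta)^{-4},\qquad \sigma=\frac{s+s'}2 .
\]
This gives
\[
\langle f_s,\mathcal Kf_{s'}\rangle=\frac m{16}\Bigl(J_{4,0}(b)+\tfrac32J_{4,m}(b)\Bigr),\qquad b=2-\frac{s+s'}2 .
\]

If $m\ge16$, take $f=f_{3/4}$. By \eqref{eq:J4},
\[
\langle f,\mathcal Kf\rangle\ge J_{4,0}(5/4)=\frac{62720}{2187}>28>\Bigl(\frac{16}7\Bigr)^4=\langle f,f\rangle .
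\]

If $m=15$, take $f=f_{0.85}+3f_{0.65}$. The formulas above give the following bounds.
\[
\begin{array}{c|c|ccc}
(s,s') & b & J_{4,0}(b) & J_{4,15}(b) & (1-ss')^{-4}\\ \hline
(0.85,0.85) & 1.15 & \ge170.40 & \ge3.38 & \le168.64\\
(0.85,0.65) & 1.25 & \ge28.67 & \ge0.10 & \le24.94\\
(0.65,0.65) & 1.35 & \ge8.88 & \ge0 & \le9.00
\end{array}
\]
The three rows enter with weights $1$, $6$ and $9$. Therefore
\[
\langle f,\mathcal Kf\rangle\ge\tfrac{15}{16}\,(175.47+6\cdot28.82+9\cdot8.88)>401,
\]
whereas $\langle f,f\rangle\le168.64+6\cdot24.94+9\cdot9.00<400$.
\end{proof}

\end{document}
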